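\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator\spp{Span}
\DeclareMathOperator\Leb{Leb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The spans in Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\spp(d)$ be the set of lags $t-s\ge0$ such that a $d$-dimensional Brownian motion is at the same place at times $s$ and $t$. Evans, Pitman and Tang proved that, almost surely, this set is $\sigma$-compact and dense in $\R_+$ for $d\le3$, is all of $\R_+$ for $d=1$, is a null set of Hausdorff dimension $1$ for $d=2$, and has Hausdorff dimension $\frac12$ for $d=3$. We give a short and elementary proof of their theorem, which constructs no random measure on the span set and assumes nothing about double points. The same argument proves their conjecture on projections of the set of double times in a fixed direction.
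\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main result and idea of the proof}
Let $(B_t;~t\ge0)$ be a standard Brownian motion in $\R^d$. The subject of this note is its \emph{span set}
\[
\spp(d):=\{t-s;~0\le s\le t,~B_s=B_t\}.
\]
We write $\Leb$ for Lebesgue measure and $\dim_H$ for Hausdorff dimension. Our purpose is to give a simple proof of the following theorem of Evans, Pitman and Tang.

\begin{theorem}\cite[Theorem 1.1]{EPT}\label{main}
Let $d\in\{1,2,3\}$. With probability one, $\spp(d)$ is a dense $\sigma$-compact subset of $\R_+$, and
\begin{enumerate}
\item $\spp(1)=\R_+$,
\item $\Leb\spp(2)=0$ and $\dim_H\spp(2)=1$,
\item $\dim_H\spp(3)=\frac12$.
\end{enumerate}
\end{theorem}

For $d=2,3$ we obtain density and dimension together, by showing that almost surely
\begin{equation}\label{local}
\dim_H\big(\spp(d)\cap[u,v]\big)=2-\frac d2\quad\mbox{for all}~0<u<v.
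\end{equation}

The hard part of the proof in \cite{EPT} is the lower bound on the dimension. There a projection of self-intersection local time is constructed as an $L^2$ limit, and its energy is estimated. This requires the exact asymptotics of a second moment, computed separately for disjoint, nested and overlapping loops. Two observations let us do without all of this.
\begin{itemize}
\item
We keep $s$ and $t$ in two intervals with a gap between them. The increment of $B$ over the gap translates the field $B_t-B_s$ by an independent vector with a bounded density. Integrating out this vector gives, in a few lines, every upper bound on a probability that we need (Lemma \ref{gap}).
\item
We pass to the limit in a bounded sequence of numbers, instead of a sequence of measures. The numbers are the ratios (area)$^2$/energy of the sets where $|B_t-B_s|\le1/n$. One use of the Cauchy--Schwarz inequality compares them with covers of the span set, and a second keeps their expectations away from $0$. Convergence never has to be proved.
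\end{itemize}

We also dispense with four inputs to \cite{EPT}: the existence of double points \cite{DEK}, Rosen's formula for the dimension of the set of double times \cite{Rosen}, the Cameron--Martin theorem, and excursion theory. Beyond the definition of Brownian motion and its scaling, we use three textbook facts, all to be found in \cite{MP}. Linear Brownian motion is almost surely unbounded above and below; $\max_{r\le1}|B_r|$ has finite moments of all orders; and, for the assertion $\Leb\spp(2)=0$ only, we need the following theorem of L\'evy, as does \cite{EPT}.

\begin{theorem}\cite{Levy}, \cite[Theorem 2.24]{MP}\label{levy}
Almost surely, the range of a planar Brownian motion has zero area.
\end{theorem}

\subsection{Related work and literature}
We know of no proof of Theorem \ref{main} other than the original one. Our tools are classical, and the contribution lies in how they are combined.
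\begin{itemize}
\item
From \cite{EPT} we keep the proof of $\sigma$-compactness, the use of independent blocks of time to reach probability one, and the reduction of $\Leb\spp(2)=0$ to Theorem \ref{levy}. The use of the intermediate value theorem for $d=1$ also appears there, and is credited to Holroyd.
\item
Cutting $\{s<t\}$ into squares is standard in the study of self-intersections, see Le Gall \cite{LeGall}. The link between hitting a point and having an image of positive volume is also well known, see Kahane \cite{Kahane} and Khoshnevisan and Xiao \cite{KX}.
\item
Our lower bound is a form of the second moment and energy method for level sets, for which see \cite{Kahane}. Inequality \eqref{cover} is the Cauchy--Schwarz step in the proof of the energy method in M\"orters and Peres \cite[Theorem 4.27]{MP}. The angular integral in \eqref{polar} is the one in Kaufman's proof \cite{Kaufman} of Marstrand's projection theorem.
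\item
Analogous questions have been studied for the zero set of the Brownian sheet. Khoshnevisan \cite{Khosh} treated its projection on an axis. Chen and Woessner \cite{CW} treated all projections at once, by counting the small squares in a strip that meet the zero set and then appealing to the known dimension of that set.
\end{itemize}

The plan of the note is the following.
\begin{itemize}
\item Section \ref{s2} sets up the notation and proves the basic estimates.
\item Section \ref{s3} proves Theorem \ref{main} for $d=1$.
\item Section \ref{s4} proves it for $d=2,3$, and ends with the extension to other projections.
\end{itemize}

\section{Basic properties and estimates}\label{s2}
For $x=(s,t)\in\R_+^2$, put
\[
X(x):=B_t-B_s\quad\mbox{and}\quad\ell(x):=t-s,
\]
and regard $\ell$ as a linear form on $\R^2$. Then $\spp(d)$ is the image under $\ell$ of the closed set $\{(s,t);~0\le s\le t,~X(s,t)=0\}$. Hence $\spp(d)$ is $\sigma$-compact.

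Call a square \emph{separated} if it has the form
\[
Q=[a,a+\eta]\times[b,b+\eta]\quad\mbox{with}~a\ge0,~\eta>0,~b>a+\eta.
\]
Given such a square, define the random compact sets
\[
Z:=\{x\in Q;~X(x)=0\}\quad\mbox{and}\quad Z_\epsilon:=\{x\in Q;~|X(x)|\le\epsilon\}.
\]
Countably many separated squares cover $\{(s,t);~0\le s<t\}$, so
\begin{equation}\label{union}
\spp(d)\setminus\{0\}~\mbox{is the union of the sets}~\ell(Z)~\mbox{over a fixed countable family of squares.}
\end{equation}
Throughout, $c$ and $C$ are positive finite constants whose values may change. They depend only on $d$, on $Q$ and, in Subsection \ref{s42}, on an exponent $\alpha$.

\begin{lemma}\label{gap}
Let $Q$ be a separated square. For every compact $E\subset Q$, all distinct $x,y\in Q$ and all $0<\epsilon\le1$,
\begin{align}
\PP(Z\cap E\ne\emptyset)&\le C\,\E\Leb X(E),\label{hit}\\
\PP(x\in Z_\epsilon,~y\in Z_\epsilon)&\le C\epsilon^{2d}|x-y|^{-d/2},\label{two}\\
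\PP(x\in Z_\epsilon)&\ge c\,\epsilon^d.\label{one}
\end{align}
\end{lemma}

\begin{proof}
On $Q$ we have $X=G+Y$, where
\[
G:=B_b-B_{a+\eta}\quad\mbox{and}\quad Y(s,t):=(B_{a+\eta}-B_s)+(B_t-B_b).
\]
The vector $G$ has a bounded density and is independent of the field $(Y(x);~x\in Q)$.

The set $Z$ meets $E$ exactly when $-G\in Y(E)$. Given $Y$, this has probability at most $C\Leb Y(E)=C\Leb X(E)$, which proves \eqref{hit}.

If $x=(s,t)$ and $y=(s',t')$ both lie in $Z_\epsilon$, then
\[
|G+Y(x)|\le\epsilon\quad\mbox{and}\quad|Y(x)-Y(y)|\le2\epsilon.
\]
Given $Y$, the first event has probability at most $C\epsilon^d$. The second depends only on $Y$. It has probability at most $C\epsilon^d|x-y|^{-d/2}$, because the coordinates of $Y(x)-Y(y)$ are independent Gaussians of variance $|s-s'|+|t-t'|\ge|x-y|$. This proves \eqref{two}.

Finally, $X(x)$ has the law of $B_{\ell(x)}$, and $\ell(Q)$ is a compact subset of $(0,\infty)$. So the density of $X(x)$ is at least $c$ on the unit ball, which proves \eqref{one}.
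\end{proof}

\section{The span set for $d=1$}\label{s3}

\begin{proof}[Proof of Theorem \ref{main} $(1)$]
Clearly $0\in\spp(1)$. Suppose that some $h>0$ is not in $\spp(1)$. Then the continuous function $t\mapsto B_{t+h}-B_t$ has no zero on $\R_+$, so its sign is constant. If it is positive, stepping back from $t$ by multiples of $h$ shows that $B_t\ge\min_{[0,h]}B$ for all $t\ge0$. If it is negative, then likewise $B_t\le\max_{[0,h]}B$ for all $t\ge0$. Thus $\spp(1)=\R_+$ whenever the path is unbounded above and below, which it is almost surely.
\end{proof}

\section{The span set for $d=2,3$}\label{s4}
In this section $d\in\{2,3\}$ and $\beta:=2-\frac d2\in\{1,\frac12\}$. In Subsection \ref{s41} we derive the upper bounds from \eqref{hit}, and reduce the rest of the theorem to Proposition \ref{lower}. That proposition is proved in Subsection \ref{s42}.

\subsection{Lebesgue measure and Hausdorff dimensions}\label{s41}
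By \eqref{union}, it is enough to prove the two upper bounds for $\ell(Z)$, with $Q$ a fixed separated square. We apply \eqref{hit} first to segments and then to small squares.

\begin{proof}[Proof that $\Leb\spp(2)=0$ a.s.]
Fix $h\in\ell(Q)$. The set $E:=Q\cap\ell^{-1}(h)$ is a segment $\{(s+r,t+r);~0\le r\le r_0\}$, along which
\[
X(s+r,t+r)-X(s,t)=(B_{t+r}-B_t)-(B_{s+r}-B_s).
\]
The intervals $[s,s+r_0]$ and $[t,t+r_0]$ are disjoint, so the right side, as a process in $r$, is $\sqrt2$ times a planar Brownian motion. By Theorem \ref{levy}, $\Leb X(E)=0$ a.s., and \eqref{hit} gives $\PP(h\in\ell(Z))=0$. The condition $h\in\ell(Z)$ is jointly measurable in $h$ and the path, since it says that $\min_{x\in Q}(|X(x)|+|\ell(x)-h|)=0$. Integrating over $h$ gives $\E\Leb\ell(Z)=0$.
\end{proof}

\begin{proof}[Proof that $\dim_H\spp(d)\le\beta$ a.s.]
Cut $Q$ into $n^2$ closed squares of side $\delta=\eta/n$, and let $N_n$ be the number of them that meet $Z$. If $E$ is one of the $n^2$ squares, with lower left corner $(s,t)$, then $X(E)$ lies in a ball of radius
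\[
\max_{0\le r\le\delta}|B_{s+r}-B_s|+\max_{0\le r\le\delta}|B_{t+r}-B_t|.
\]
Each maximum has the law of $\sqrt\delta\max_{r\le1}|B_r|$. Hence $\E\Leb X(E)\le C\delta^{d/2}$, and \eqref{hit} gives $\E N_n\le Cn^\beta$. By Fatou's lemma, $\liminf_n n^{-\beta}N_n<\infty$ a.s. Since $\ell(Z)$ is covered by $N_n$ intervals of length $2\eta/n$, its $\beta$-dimensional Hausdorff measure is finite a.s.
\end{proof}

The matching lower bound is needed only with positive probability.

\begin{proposition}\label{lower}
Let $Q\subset[0,T]^2$ be a separated square and let $0<\alpha<\beta$. There is an event of positive probability, determined by $(B_t;~0\le t\le T)$, on which $\dim_H\ell(Z)\ge\alpha$.
\end{proposition}

\begin{proof}[Proof of \eqref{local} and of Theorem \ref{main} for $d=2,3$]
Fix $0<u<v$ and $0<\alpha<\beta$. With $\eta=(v-u)/2$, the square $Q=[0,\eta]\times[u+\eta,v]$ is separated and $\ell(Q)=[u,v]$. Apply Proposition \ref{lower} to each of the processes
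\[
(B_{kv+t}-B_{kv};~0\le t\le v),\quad k=0,1,2,\dots
\]
We obtain independent events with the same positive probability, so almost surely one of them occurs. A span of any of these processes is a span of $B$. Therefore $\dim_H(\spp(d)\cap[u,v])\ge\alpha$ a.s. Taking all rational $u,v,\alpha$ and using the upper bound, we get \eqref{local}. In particular, $\spp(d)$ is dense in $\R_+$ and has dimension $\beta$. The remaining assertions were proved above.
\end{proof}

\subsection{The second moment bound}\label{s42}

\begin{proof}[Proof of Proposition \ref{lower}]
For $0<\epsilon\le1$, put
\[
m_\epsilon:=\Leb Z_\epsilon,\qquad
I_\epsilon:=\iint_{Z_\epsilon\times Z_\epsilon}\frac{dx\,dy}{|\ell(x-y)|^\alpha},\qquad
R_\epsilon:=\frac{m_\epsilon^2}{I_\epsilon},
\]
with $R_\epsilon:=0$ if $m_\epsilon=0$. Here $I_\epsilon$ is finite because $\alpha<1$, and positive if $m_\epsilon>0$. So $m_\epsilon^2=R_\epsilon I_\epsilon$ in all cases. Let
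\[
R:=\limsup_{n\to\infty}R_{1/n}.
\]
We show that $\{R>0\}$ is the required event.

\medskip\noindent
{\bf Step 1}: if $R>0$, then $\dim_H\ell(Z)\ge\alpha$. Suppose that $\ell(Z_\epsilon)$ is covered by countably many intervals $U_i$, of lengths $|U_i|\in(0,\infty)$. Partition $Z_\epsilon$ into Borel sets $A_i\subset\ell^{-1}(U_i)$. Keeping only the pairs $x,y$ that lie in the same $A_i$, we see that $I_\epsilon\ge\sum_i(\Leb A_i)^2|U_i|^{-\alpha}$. By the Cauchy--Schwarz inequality, $m_\epsilon^2=(\sum_i\Leb A_i)^2\le I_\epsilon\sum_i|U_i|^\alpha$; that is,
\begin{equation}\label{cover}
R_\epsilon\le\sum_i|U_i|^\alpha.
\end{equation}

Now let $(U_i)$ be any countable cover of $\ell(Z)$ by bounded open intervals. The compact sets $Z_{1/n}\setminus\ell^{-1}(\bigcup_iU_i)$ decrease and have empty intersection, so they are empty for large $n$. For such $n$ the same intervals cover $\ell(Z_{1/n})$, and \eqref{cover} yields $R\le\sum_i|U_i|^\alpha$. As the cover was arbitrary, the $\alpha$-dimensional Hausdorff measure of $\ell(Z)$ is at least $R$.

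\medskip\noindent
{\bf Step 2}: $\PP(R>0)>0$. By \eqref{one}, $\E m_\epsilon\ge c\,\epsilon^d$. By \eqref{two}, with polar coordinates for $x-y$,
\begin{equation}\label{polar}
\begin{split}
\E I_\epsilon&\le C\epsilon^{2d}\iint_{Q\times Q}\frac{dx\,dy}{|x-y|^{d/2}\,|\ell(x-y)|^\alpha}\\
&\le C\epsilon^{2d}\int_0^{2\eta}r^{\beta-\alpha-1}\,dr\int_0^{2\pi}\frac{d\phi}{|\ell(\cos\phi,\sin\phi)|^\alpha}\le C\epsilon^{2d}.
\end{split}
\end{equation}
The radial integral is finite because $\alpha<\beta$. The angular one is finite because $\alpha<1$ and the zeros of $\phi\mapsto\ell(\cos\phi,\sin\phi)$ are simple. Since $m_\epsilon=\sqrt{R_\epsilon I_\epsilon}$, the Cauchy--Schwarz inequality gives
\[
\E R_\epsilon\ge\frac{(\E m_\epsilon)^2}{\E I_\epsilon}\ge c.
\]
Moreover $R_\epsilon\le|\ell(Q)|^\alpha$, by \eqref{cover} for the single interval $\ell(Q)$. So Fatou's lemma applies to $|\ell(Q)|^\alpha-R_{1/n}$, and it gives $\E R\ge\limsup_n\E R_{1/n}\ge c>0$.
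\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Other projections}\label{s43}
The argument made little use of the particular form $\ell$, and so it also proves the conjecture stated in Subsection 4.3 of \cite{EPT}.

\begin{corollary}
Let $d\in\{2,3\}$ and let $p$ be a fixed nonzero linear form on $\R^2$. Then
\[
\dim_H\{p(s,t);~s\ne t,~B_s=B_t\}=2-\frac d2\quad a.s.
\]
\end{corollary}

\begin{proof}
The proofs of the bound $\dim_H\ell(Z)\le\beta$ and of Proposition \ref{lower} used two properties of the linear form $\ell$: it maps a square of side $\delta$ to an interval of length at most a constant times $\delta$, and the angular integral in \eqref{polar} is finite. Both hold for $p$. Applying the upper bound to $p$ and to $(s,t)\mapsto p(t,s)$ covers the pairs with $s<t$ and those with $s>t$. The lower bound follows from Proposition \ref{lower} by using independent blocks of time as before, since a shift of time only translates $p(Z)$.
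\end{proof}

The exceptional null set here depends on $p$. Evans, Pitman and Tang also ask whether one null set serves for all $p$, as Chen and Woessner \cite{CW} found for the Brownian sheet. We do not address that question.

\end{document}
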